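\documentclass{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tu}{\tilde u}
\newcommand{\dist}{\operatorname{dist}}
\title{On the exit time from a cone of a random walk\\ with finite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a centred random walk in $\RR^d$ with identity covariance, killed when it leaves a cone. Let $p$ be the degree of the positive harmonic function of the cone. Under moment assumptions stronger than finite variance, the probability of surviving $n$ steps is known to be asymptotic to a multiple of $n^{-p/2}$. We determine this probability under finite variance alone whenever $p<2$. It is asymptotic to a multiple of $\exp(-\int_1^{\sqrt n}p(t)\,dt/t)$, where $p(t)$ is the exponent of the cone for the covariance of the steps of length at most $t$. Every power of $\log n$ can occur as a correction, and for $p=2$ even regular variation can fail. We also obtain the harmonic function of the killed walk, the limit law of the surviving walk and a local limit theorem, in every cone with an exterior corkscrew condition. The proof rests on a diffusion approximation for a non-local Dirichlet problem, obtained by the maximum principle, whose errors are summable over geometric scales.
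\end{abstract}

\tableofcontents

\section{Introduction}
A random walk which is absorbed on leaving an open set $K\subset\RR^d$ is described by the non-local evolution equation
\begin{equation}\label{evol}
F_{n+1}(x)=\EE\left[F_n(x+X);\,x+X\in K\right],\qquad x\in K.
\end{equation}
Here $X$ is the step of the walk. Let $X_1,X_2,\dots$ be independent copies of $X$, let $S_n=X_1+\dots+X_n$, and under $\PP_x$ put
\[
Z_n=x+S_n,\qquad \tau=\inf\{n\ge0:Z_n\notin K\}.
\]
The solution of \eqref{evol} with $F_0=1$ is the survival probability $\PP_x(\tau>n)$. We are interested in its behavior as $n\to\infty$ when $d\ge2$ and
\begin{equation}\label{var}
\EE X=0,\qquad \EE\,XX^\top=I.
\end{equation}

In this paper $K=\{r\xi:r>0,\ \xi\in\omega\}$ is a cone, with $\omega\subset\Ss^{d-1}$ non-empty, open and connected. We assume that $D=K$ satisfies, for some $\theta\in(0,\frac12]$, the exterior corkscrew condition
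\begin{equation}\label{cork}
\text{for all $z\notin D$ and $r>0$, the set $B_r(z)\setminus D$ contains an open ball of radius $\theta r$.}
\end{equation}
This includes convex cones and Lipschitz cones.

For a positive definite matrix $\Sigma$ write $\Delta_\Sigma=\sum_{i,j}\Sigma_{ij}\partial_i\partial_j$. There is a unique positive homogeneous solution $u_\Sigma$ of
\[
\Delta_\Sigma u_\Sigma=0\ \text{ in }K,\qquad u_\Sigma=0\ \text{ on }\partial K,\qquad \max_\omega u_\Sigma=1.
\]
We extend it by zero outside $K$. Its degree $p_\Sigma>0$ is given by $p_\Sigma(p_\Sigma+d-2)=\lambda_1$, where $\lambda_1$ is the first Dirichlet eigenvalue of $\omega_\Sigma=\Sigma^{-1/2}K\cap\Ss^{d-1}$. We abbreviate $u=u_I$ and $p=p_I$.

The quantity which governs the survival probability is the truncated covariance
\[
\Sigma(t)=\EE\left[XX^\top;\,|X|\le t\right].
\]
Fix $t_0\ge1$ with $\Sigma(t_0)\ge\frac12I$. Put $p(t)=p_{\Sigma(t)}$ for $t\ge t_0$ and $p(t)=p$ for $t<t_0$, and define
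\begin{equation}\label{defh}
h(R)=\exp\left(-\int_1^R\frac{p(t)}{t}\,dt\right),\qquad c_0=\left(\int_Ku(z)^2e^{-|z|^2/2}\,dz\right)^{-1}.
\end{equation}
Since $p(t)\to p$, the function $h$ is decreasing and regularly varying of index $-p$. Our main result is the following.

\begin{theorem}\label{main}
Let $K$ satisfy \eqref{cork} and let $X$ satisfy \eqref{var}. Assume one of the following:
\begin{enumerate}
\item[(i)] $p<2$, with no further condition on $X$;
\item[(ii)] $p=2$ and $\EE|X|^2\log(1+|X|)<\infty$;
\item[(iii)] $p>2$ and $\EE|X|^p<\infty$.
\end{enumerate}
Then there is a function $V:K\to[0,\infty)$ such that, for every $x\in K$ and every bounded continuous $f$,
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac{\EE_x\left[f(Z_n/\sqrt n);\,\tau>n\right]}{h(\sqrt n)}=c_0V(x)\int_Kf(z)u(z)e^{-|z|^2/2}\,dz.
\end{equation}
The function $V$ is a stationary solution of \eqref{evol}, and
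\begin{equation}\label{Vasym}
\lim_{R\to\infty}\ \sup_{x\in K,\ |x|\ge R}\big|h(|x|)V(x)-u(x/|x|)\big|=0.
\end{equation}
\end{theorem}

By \eqref{Vasym}, $V$ is positive far from the vertex in every closed subcone of $K$. It is then positive at every point from which the killed walk can reach such a region. At these points
\[
\PP_x(\tau>n)\sim\varkappa V(x)\exp\left(-\int_1^{\sqrt n}\frac{p(t)}t\,dt\right),\qquad\varkappa=c_0\int_Kue^{-|z|^2/2}\,dz.
\]
Hence for $p<2$ the pure power law $\PP_x(\tau>n)\sim C(x)n^{-p/2}$ holds if and only if the improper integral $\int^\infty(p(t)-p)\,dt/t$ converges. It holds for all walks in a half-space, where $p(t)\equiv1$. It also holds in every cone with $p<2$ if $\Sigma(t)$ is a multiple of $I$ for all $t$.

In a planar wedge of opening larger than $\pi/2$ and different from $\pi$, every power of $\log n$ occurs as a correction (Proposition \ref{wedge}). The range $p<2$ in (i) cannot be extended to $p=2$ (Proposition \ref{quadrant}). A local limit theorem is given in Corollary \ref{local}.

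\subsection{Motivation and previous results}
For the half-line, a classical theorem going back to Spitzer \cite{Sp60} says that $\PP_x(\tau>n)$ is asymptotic to a multiple of $n^{-1/2}$ for every centred walk with finite variance. Its proof uses the Wiener--Hopf factorization, which is not available in a general cone. For Brownian motion in a cone the decay $t^{-p/2}$ follows from separation of variables \cite{DeB,BS}.

For random walks in cones, McConnell \cite{McC} studied the integrability of $\tau$, and Varopoulos \cite{Var} proved two-sided bounds for bounded steps. Conditional limit theorems in the plane are due to Shimura \cite{Shi} and Garbit \cite{Gar}.

Exact asymptotics were obtained by Denisov and Wachtel \cite{DW15,DW19}. For cones which are convex, or star-like and $C^2$, they proved \eqref{limit} with $h(R)=R^{-p}$, together with local limit theorems. They assumed $\EE|X|^p<\infty$ if $p>2$, and a moment of some order larger than two if $p\le2$. In \cite{DW24}, which is the closest work to this one, they constructed $V$ in Lipschitz cones and lowered the assumption for $p\le2$ to $\EE|X|^2\log(1+|X|)<\infty$. They also showed by an example that the logarithm cannot in general be dropped from the pure power law.

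This leaves open the counterpart of Spitzer's theorem, namely what the survival probability is when only the variance is finite. To our knowledge no asymptotic formula was known in that situation, apart from cases which reduce to dimension one. Case (i) of Theorem \ref{main} gives the answer. In cases (ii) and (iii) the moment assumptions are those of \cite{DW24}, and only the class of cones is new.

The constructions in \cite{DW15,DW19,DW24} correct the function $u$ and produce a harmonic function asymptotic to $u$. Under finite variance alone, \eqref{Vasym} shows that $V/u$ can tend to $0$ or to $\infty$, so a different comparison is needed.

The method we use comes from the work of Demattè and Velázquez \cite{DV} on the diffusion approximation of the stationary radiative transfer equation. They reduce that problem to an integral equation with a positive kernel of mass one, and treat it as an elliptic equation. The integral operator is applied to the solution of the limit problem and expanded by Taylor's formula. The defect is absorbed by a supersolution adapted to the boundary layer, and the maximum principle concludes the argument \cite[Sections 4.1, 4.2 and 4.4]{DV}.

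Their kernel is explicit and decays exponentially, and their domain is convex and $C^3$. We make two changes. We build the supersolution from the whole-space resolvent applied to the indicator of the complement, so that no smoothness of the kernel or of the boundary is needed. Moreover, at scale $R$ we compare with $\Delta_{\Sigma(R)}$ instead of $\Delta$. The resulting errors are summable over geometric scales under \eqref{var} alone (Theorem \ref{approx}).

Three further ideas have precedents. The role of the truncated variance and of the logarithmic moment in summable error bounds is known for the one-dimensional central limit theorem \cite{FKK,Hey}. Iterating a one-scale approximation is familiar from homogenization \cite{AL}. Exponential factors similar to \eqref{defh} appear for elliptic equations with non-Dini coefficients \cite{MM}. Finally, the passage from a stopping time to a fixed time, and from integral to local limit theorems, follows the general pattern of \cite{DW15}.

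\subsection{Structure of the paper and notation}
Section 2 explains formula \eqref{defh} and collects the properties of the step distribution that we need. Section 3 concerns the limit problem in the cone and its dependence on $\Sigma$. In Section 4 we prove the diffusion approximation at a single scale. Section 5 iterates it and proves Theorem \ref{main}. Section 6 contains the two examples.

We write $B_r=B_r(0)$, $\hat x=x/|x|$ and $\delta_D(x)=\dist(x,\RR^d\setminus D)$. The H\"older seminorm on $\RR^d$ is $[\,\cdot\,]_\beta$, the operator norm of a matrix is $|\Sigma|$, and $W$ is a standard Brownian motion. All matrices $\Sigma$ are symmetric and satisfy $\frac12I\le\Sigma\le I$. The constants $c,C>0$ may change from line to line. Unless we say otherwise, they depend only on $K$, $t_0$ and the law of $X$. The non-local operator associated with the walk is
\[
\LL v(x)=v(x)-\EE\,v(x+X).
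\]

\begin{remark}
Some thickness of the complement of $K$ is necessary, since a walk may jump over a slit which stops Brownian motion. If $K$ satisfies \eqref{cork}, then so does $K\cap B_R$, with the same $\theta$.
\end{remark}

\section{Derivation of the limit problem}
\subsection{Formal derivation of the survival probability}
This subsection is heuristic and is not used in the proofs. Let $w$ vary on a scale $R\gg1$. A Taylor expansion is meaningful only for steps shorter than $R$, and it gives
\[
\LL w\approx-\tfrac12\Delta_{\Sigma(R)}w.
\]
A walk which has reached distance $R$ should therefore reach distance $\Lambda R$ with probability about $\Lambda^{-p(R)}$. The product of these factors over $R=\Lambda^k$ leads to $h$. Although $\Sigma(R)\to I$, the series $\sum_k|\Sigma(\Lambda^k)-I|$ converges only if the logarithmic moment is finite. This is why $p(R)$ cannot be replaced by $p$.

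The walk may also reach distance $R$ in one long jump. The probability of this event is about $\PP(|X|>R)$ times the expected lifetime in $B_R$, which is of order $\int_1^Rt\,h(t)\,dt$. If $p<2$, this integral is comparable to $R^2h(R)$, and finite variance makes long jumps negligible. For $p\ge2$ an additional moment is needed.

\subsection{Some properties of the kernel}
For $\alpha\in(0,1)$, to be fixed in Section 3.1, define
\[
\eta(R)=\EE\left[|X|^2\min\left(\frac{|X|}R,\frac R{|X|}\right)^{\alpha}\right].
\]
This function measures all the errors made at scale $R$.

\begin{prop}\label{eta}
Let $\Lambda>1$ and $1\le R\le t\le\Lambda R$. Then
\[
\Lambda^{-\alpha}\eta(R)\le\eta(t)\le\Lambda^\alpha\eta(R),\qquad|\Sigma(t)-\Sigma(R)|\le\Lambda^\alpha\eta(R),\qquad R^2\,\PP(|X|>R)\le\eta(R).
\]
Moreover, $\sum_{k\ge0}\eta(\Lambda^k)<\infty$.
\begin{proof}
The three inequalities follow by comparing the integrands. The last claim follows from $\sum_k\min(s\Lambda^{-k},\Lambda^k/s)^\alpha\le2/(1-\Lambda^{-\alpha})$ for all $s>0$.
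\end{proof}
\end{prop}

We also need two consequences of the central limit theorem. Let $T_r$ be independent of the walk, with $\PP(T_r=n)=(1-s)s^n$ for $n\ge0$ and $s=r^2/(1+r^2)$.

\begin{prop}\label{clt}
\begin{enumerate}
\item[(i)] If $\sigma$ is the exit time from $B_R$ and $R\ge1$, then $\PP_y(\sigma>t)\le Ce^{-ct/R^2}$ for all $y$ and all $t\ge0$. In particular $\EE_y\sigma\le CR^2$.
\item[(ii)] There are $r_0\ge1$ and $c>0$ such that $\PP(S_{T_r}/r\in B)\ge c$ for every $r\ge r_0$ and every open ball $B\subset B_2$ of radius $\theta$.
\end{enumerate}
\begin{proof}
For all large $n$ we have $\PP(|S_n|\ge\sqrt n)\ge c$. Hence in each block of $\lceil CR^2\rceil$ steps the walk leaves $B_R$ with probability at least $c$, which gives (i).

As $r\to\infty$, $S_{T_r}/r$ converges in law to $W_{\mathsf e}$, where $\mathsf e$ is an independent standard exponential variable. This law charges every open set. There is a finite family of open balls such that each $B$ in (ii) contains one of them. The portmanteau theorem now gives (ii).
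\end{proof}
\end{prop}

\section{The limit problem in the cone}
\subsection{The homogeneous equation}
We begin with the standard boundary regularity implied by \eqref{cork}.

\begin{lemma}\label{holder}
There is $\beta\in(0,1)$ such that the following hold uniformly in $\Sigma$.
\begin{enumerate}
\item[(i)] Let $w$ be bounded and continuous in $B_4$, zero outside $K$, and such that $\Delta_\Sigma w=0$ in $K\cap B_4$. Then its $C^\beta(\overline{B_2})$ norm is at most $C\sup|w|$.
\item[(ii)] Let $g$ be bounded and Lipschitz. Then the solution of $\Delta_\Sigma w=0$ in $K\cap B_1$ with $w=g$ outside $K\cap B_1$ satisfies $[w]_\beta\le C(\sup|g|+\operatorname{Lip}g)$.
\end{enumerate}
\begin{proof}
Let $D$ satisfy \eqref{cork}, let $z\notin D$ and let $|x-z|\le r$. With probability at least $c$, the process $x+\Sigma^{1/2}W$ hits the ball given by \eqref{cork} before it leaves $B_{2r}(z)$. Iterating over dyadic radii, the probability that it leaves $B_\rho(z)$ before leaving $D$ is at most $C(|x-z|/\rho)^\beta$, and we may take $\beta<1$. Thus all boundary points are regular, and the H\"older bounds hold when one of the two points lies outside the domain. The interior gradient estimate gives them for all pairs of points.
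\end{proof}
\end{lemma}

From now on $\alpha=\beta/2$. If $\Delta_\Sigma w=0$ in $D$, the interior estimates applied to $w-w(x)$ give
\begin{equation}\label{interior}
|\nabla^jw(x)|\le C[w]_\beta\,\delta_D(x)^{\beta-j},\qquad x\in D,\quad j=1,2,3.
\end{equation}

Let $\lambda_j$ be the Dirichlet eigenvalues of $\omega_\Sigma$ and let $m_j$ be orthonormal eigenfunctions. Let $p^{(j)}_\Sigma$ be the positive root of $s(s+d-2)=\lambda_j$, so that $p_\Sigma^{(1)}=p_\Sigma$.

Put $M=\Sigma^{-1/2}\Sigma'^{1/2}$. The map $\xi\mapsto M\xi/|M\xi|$ is a diffeomorphism of the sphere which takes $\omega_{\Sigma'}$ onto $\omega_\Sigma$. Its differential and the inverse of its differential have norm at most $1+C|\Sigma-\Sigma'|$. By the min-max principle,
\begin{equation}\label{lipp}
|p_\Sigma-p_{\Sigma'}|+|p^{(2)}_\Sigma-p^{(2)}_{\Sigma'}|\le C|\Sigma-\Sigma'|.
\end{equation}
Since $\omega$ is connected, $p<p_I^{(2)}$. We fix $p^*$ and $q$ with $p<p^*<q<\min(p_I^{(2)},p+1)$. We then fix $\eps_0>0$ so small that
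\[
p_\Sigma\le p^*\quad\text{and}\quad p_\Sigma^{(2)}\ge q\qquad\text{for all }\Sigma\in\NN:=\{\Sigma:|\Sigma-I|\le\eps_0\}.
\]

The next lemma describes solutions near the vertex.

\begin{lemma}\label{vertex}
Let $\Sigma\in\NN$. Let $w$ be bounded and continuous in $B_1$, zero outside $K$, and such that $\Delta_\Sigma w=0$ in $K\cap B_1$. Then there is a number $a$ with $|a|\le C\sup|w|$ and
\begin{equation}\label{expansion}
|w(x)-au_\Sigma(x)|\le C|x|^q\sup|w|,\qquad x\in B_1.
\end{equation}
It is the only number for which $w-au_\Sigma=O(|x|^q)$, and $a\ge0$ if $w\ge0$.
\begin{proof}
Assume $\sup|w|=1$ and put $\tilde w(y)=w(\Sigma^{1/2}y)$ for $y\in B_1$. This function is harmonic in $\Sigma^{-1/2}K\cap B_1$, vanishes outside this set, and belongs to $H^1_{\rm loc}(B_1)$ by Caccioppoli's inequality. The coefficient $\int\tilde w(r\xi)m_j(\xi)\,d\xi$ is a bounded solution of
\[
c''+\frac{d-1}rc'-\frac{\lambda_j}{r^2}c=0,\qquad0<r<1.
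\]
It therefore equals $a_jr^{p_\Sigma^{(j)}}$, and Parseval's identity gives $\sum_ja_j^2\le C$.

Hence $v(y)=\tilde w(y)-a_1|y|^{p_\Sigma}m_1(\hat y)$ satisfies $\|v(r\,\cdot)\|_{L^2(\Ss^{d-1})}\le Cr^q$. The function $|v|$, extended by zero outside the cone, is subharmonic in $B_1$. The mean value inequality on $B_{|y|}(y)$ gives $|v(y)|\le C|y|^q$ for $|y|\le\frac12$.

In the variable $x$ the subtracted term is a multiple $au_\Sigma$ of $u_\Sigma$. Evaluating on $|y|=\frac12$ shows $|a|\le C$, and then \eqref{expansion} holds in all of $B_1$. The last two claims follow from $q>p_\Sigma$.
\end{proof}
\end{lemma}

\subsection{Dependence on the covariance}
We will add up the changes of $u_\Sigma$ over infinitely many scales. Continuity in $\Sigma$ is not enough for this, and we need a Lipschitz bound.

\begin{lemma}\label{lipu}
For $\Sigma,\Sigma'\in\NN$ we have $\sup_{B_2}|u_\Sigma-u_{\Sigma'}|\le C|\Sigma-\Sigma'|$.
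\begin{proof}
Put $\eps=|\Sigma-\Sigma'|$ and $D=K\cap B_1$. Let $w$ solve $\Delta_\Sigma w=0$ in $D$ with $w=u_{\Sigma'}$ on $\partial D$, and extend it by zero outside $K$.

\medskip\noindent\textbf{Step 1: $|w-u_{\Sigma'}|\le C\eps$.}
By Lemma \ref{holder}(i) and the interior estimates,
\[
|\Delta_\Sigma(u_{\Sigma'}-w)|=|(\Delta_\Sigma-\Delta_{\Sigma'})u_{\Sigma'}|\le C\eps\,\delta_D^{\beta-2}\quad\text{in }D.
\]
Let $g_r(x)=\PP(x+r\Sigma^{1/2}W_{\mathsf e}\notin D)$. This function is continuous and solves $g_r-\frac{r^2}2\Delta_\Sigma g_r=\mathbf 1_{\RR^d\setminus D}$ in the sense of distributions. By \eqref{cork}, $g_r(x)\ge c$ whenever $\delta_D(x)\le r$. Therefore
\[
\Psi=\sum_{r\in\{1,\frac12,\frac14,\dots\}}r^\beta(1-g_r)
\]
is continuous, satisfies $0\le\Psi\le C$, and $-\Delta_\Sigma\Psi=2\sum_rr^{\beta-2}g_r\ge c\,\delta_D^{\beta-2}$ in $D$. The maximum principle gives $|w-u_{\Sigma'}|\le C\eps\Psi\le C\eps$.

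\medskip\noindent\textbf{Step 2: use of the spectral gap.}
Let $a\in[0,C]$ be the coefficient of $w$ in Lemma \ref{vertex}, and put $M=\sup_{B_1}|u_{\Sigma'}-au_\Sigma|$. The function $w-au_\Sigma$ has coefficient zero, and by the maximum principle it is bounded by $M$. Lemma \ref{vertex} and Step 1 give
\[
|u_{\Sigma'}-au_\Sigma|(sx)\le Cs^qM+C\eps,\qquad x\in B_1,\quad0<s<1.
\]
By homogeneity,
\[
s^{p_{\Sigma'}}(u_{\Sigma'}-au_\Sigma)(x)=(u_{\Sigma'}-au_\Sigma)(sx)+a\,(s^{p_\Sigma}-s^{p_{\Sigma'}})\,u_\Sigma(x).
\]
Fix $s$ with $Cs^q\le\frac12s^{p^*}$. Using \eqref{lipp} we obtain $s^{p^*}M\le\frac12s^{p^*}M+C\eps$, so that $M\le C\eps$. Both $u_\Sigma$ and $u_{\Sigma'}$ have supremum one on $B_1$, hence $|a-1|\le M$. This proves the claim on $B_1$. Homogeneity and \eqref{lipp} extend it to $B_2$.
\end{proof}
\end{lemma}

We collect in one statement the two comparison functions which are used in Section 5.

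\begin{prop}\label{test}
For $\Sigma\in\NN$ there are non-negative functions $\tu_\Sigma$ and $w_\Sigma$ on $\RR^d$, with supremum and seminorm $[\,\cdot\,]_\beta$ at most $C$, which solve $\Delta_\Sigma v=0$ in $K\cap B_1$ and have the following properties.
\begin{enumerate}
\item[(i)] $\tu_\Sigma=u_\Sigma$ on $\overline{B_2}$, $\tu_\Sigma=0$ outside $K$, and $\sup|\tu_\Sigma-\tu_{\Sigma'}|\le C|\Sigma-\Sigma'|$.
\item[(ii)] $w_\Sigma\le1$, $w_\Sigma=1$ outside $B_1$, and $w_\Sigma(x)\le C_0\left(u_\Sigma(x)+|x|^q\right)$ in $B_{1/2}$, where $C_0$ depends only on $K$.
\end{enumerate}
\begin{proof}
Let $\tu_\Sigma$ be the composition of $u_\Sigma$ with the nearest-point projection onto $\overline{B_2}$, which is $1$-Lipschitz. Then (i) follows from Lemmas \ref{holder}(i) and \ref{lipu}. Let $w_\Sigma$ be the solution in Lemma \ref{holder}(ii) with $g(x)=\min(1,(2|x|-1)_+)$. Lemma \ref{vertex} applied to $w_\Sigma(\cdot/2)$ gives (ii).
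\end{proof}
\end{prop}

\subsection{Asymptotic behavior of the heat kernel}
Let $\tau^W$ be the exit time of Brownian motion from $K$. For a bounded continuous $f$ put
\[
\Phi(t,y)=\EE_y[f(W_t);\,\tau^W>t],\qquad I_f(t)=c_0t^{-p/2}\int_Kf(\sqrt t\,z)u(z)e^{-|z|^2/2}\,dz.
\]

\begin{lemma}\label{heat}
For $t\in[\frac12,1]$ and $y\in K\cap\overline{B_{1/2}}$ we have $|\Phi(t,y)-I_f(t)u(y)|\le C|y|^q\sup|f|$.
\begin{proof}
The set $\omega$ is regular for the Dirichlet problem. By \cite[Lemma 1]{BS}, the transition density at time one of the killed Brownian motion is
\[
k(y,z)=e^{-(|y|^2+|z|^2)/2}\sum_{j\ge1}\zeta^{1-d/2}I_{\nu_j}(\zeta)\,m_j(\hat y)m_j(\hat z),\qquad\zeta=|y||z|,\quad\nu_j=p_I^{(j)}+\tfrac d2-1.
\]
The power series of the Bessel function gives $I_\nu(\zeta)=\frac{(\zeta/2)^\nu}{\Gamma(\nu+1)}(1+\vartheta)$ with $0\le\vartheta\le\zeta e^\zeta$. The heat kernel of $\omega$ is bounded by that of the sphere, so $\sum_{\nu_j\le N}|m_j(\hat y)m_j(\hat z)|\le CN^{d-1}$ for $N\ge1$.

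For $|y|\le1$ the terms with $j\ge2$ thus contribute at most
\[
C|y|^qe^{2|z|-|z|^2/2}\sum_{N\ge1}\frac{N^{d-1}(1+|z|)^N}{\Gamma(N)}\le C|y|^qe^{-|z|^2/4}.
\]
Since $c_0^{-1}=2^{\nu_1}\Gamma(\nu_1+1)\|u\|^2_{L^2(\omega)}$, the term $j=1$ equals $c_0u(y)u(z)e^{-|z|^2/2}$ up to an error $C|y|^{p+1}e^{-|z|^2/4}$. We conclude by integrating against $f$ and using Brownian scaling.
\end{proof}
\end{lemma}

At macroscopic scale we will only need the invariance principle, with no rate.

\begin{lemma}\label{donsker}
As $n\to\infty$, uniformly in $y\in K\cap\overline{B_1}$ and in integers $j\in[n/2,n]$,
\[
\EE_{\sqrt n\,y}\left[f(Z_j/\sqrt n);\,\tau>j\right]-\Phi(j/n,y)\to0.
\]
\begin{proof}
By compactness it suffices to treat sequences $y_n\to y\in\overline K$ and $j_n/n\to t$. By \eqref{cork} and Blumenthal's zero-one law, Brownian motion started on $\partial K$ enters $\RR^d\setminus\overline K$ immediately. Also $\partial K$ has no Lebesgue density points, so $\PP_y(\tau^W=t)=0$. Thus, almost surely, the path either stays in $K$ up to some time larger than $t$, or visits $\RR^d\setminus\overline K$ before time $t$. Both alternatives are stable under small uniform perturbations of the path. By Donsker's theorem the first term in the statement converges to $\Phi(t,y)$. The same continuity argument applies to the second term.
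\end{proof}
\end{lemma}

\section{Rigorous proof of the diffusion approximation at one scale}
In this section $R\ge r_0$, the set $D\subset B_R$ is open and satisfies \eqref{cork}, and $\sigma_D$ is the exit time of the walk from $D$. The constants depend on $D$ only through $\theta$.

\subsection{The equation and the maximum principle}
For a bounded Borel function $w$, the Markov property shows that $U(x)=\EE_xw(Z_{\sigma_D})$ solves
\begin{equation}\label{dirichlet}
\LL U=0\ \text{ in }D,\qquad U=w\ \text{ in }\RR^d\setminus D.
\end{equation}

\begin{theorem}[Maximum principle]\label{mp}
Let $v$ be bounded and Borel, with $\LL v\ge0$ in $D$ and $v\ge0$ outside $D$. Then $v\ge0$.
\begin{proof}
Iterating the inequality gives $v(x)\ge\EE_xv(Z_{n\wedge\sigma_D})\ge-\PP_x(\sigma_D>n)\sup|v|$. The right-hand side tends to zero by Proposition \ref{clt}(i).
\end{proof}
\end{theorem}

The main result of this section compares \eqref{dirichlet} with the Dirichlet problem for $\Delta_\Sigma$.

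\begin{theorem}\label{approx}
Let $w$ be bounded on $\RR^d$, with $[w]_\beta\le R^{-\beta}$ and $\Delta_\Sigma w=0$ in $D$. Then
\[
\sup_{x\in\RR^d}\left|\EE_xw(Z_{\sigma_D})-w(x)\right|\le C\big(\eta(R)+|\Sigma-\Sigma(R)|\big).
\]
\end{theorem}

The proof needs a supersolution and an estimate of $\LL w$.

\subsection{Construction of the supersolution}
\begin{lemma}\label{super}
There is a Borel function $\Psi$ with $0\le\Psi\le CR^\alpha$ in $\RR^d$ and $\LL\Psi\ge c\,(1+\delta_D)^{\alpha-2}$ in $D$.
\begin{proof}
Let $g_r(x)=\PP(x+S_{T_r}\notin D)$ and $s=r^2/(1+r^2)$. Conditioning on whether $T_r=0$ gives
\[
g_r(x)=(1-s)\mathbf 1_{\RR^d\setminus D}(x)+s\,\EE g_r(x+X).
\]
Consequently
\[
\LL(1-g_r)=r^{-2}g_r\ge0\quad\text{in }D.
\]
If $\delta_D(x)\le r$, then by \eqref{cork} the set $B_{2r}(x)\setminus D$ contains a ball of radius $\theta r$. If also $r\ge r_0$, Proposition \ref{clt}(ii) yields $g_r(x)\ge c$. Put $r_j=2^jr_0$ and
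\[
\Psi=\sum_{j\ge0:\ r_j\le2R}r_j^\alpha\,(1-g_{r_j}).
\]
Clearly $0\le\Psi\le CR^\alpha$. For $x\in D$, the smallest $r_j\ge\delta_D(x)$ is at most $2\max(r_0,\delta_D(x))\le2R$. Keeping only this term, we find $\LL\Psi(x)\ge c\,r_j^{\alpha-2}\ge c\,(1+\delta_D(x))^{\alpha-2}$.
\end{proof}
\end{lemma}

\subsection{Estimate of the operator on solutions of the limit problem}
\begin{lemma}\label{defect}
Under the assumptions of Theorem \ref{approx},
\[
|\LL w|\le C\big(\eta(R)+|\Sigma-\Sigma(R)|\big)R^{-\alpha}(1+\delta_D)^{\alpha-2}\quad\text{in }D.
\]
\begin{proof}
Let $x\in D$, and write $\delta=\delta_D(x)\le R$ and $s=|X|$. Recall that $\beta=2\alpha$.

\medskip\noindent\textbf{Case 1: $\delta<1$.}
We have $|\LL w(x)|\le R^{-\beta}\EE s^\beta\le CR^{-2\alpha}$. This suffices, because $\eta(R)\ge R^{-\alpha}\eta(1)$ by Proposition \ref{eta}.

\medskip\noindent\textbf{Case 2: $\delta\ge1$.}
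On $\{s\le\delta/2\}$ we expand $w(x+X)$ to second order and use \eqref{interior}. For the linear term we use $\EE[X;s\le\delta/2]=-\EE[X;s>\delta/2]$. Since $\Delta_\Sigma w=0$, the quadratic term is
\[
\tfrac12\operatorname{Tr}\big((\Sigma(\delta/2)-\Sigma)\nabla^2w(x)\big),
\]
where $|\Sigma(\delta/2)-\Sigma|\le\EE[s^2;\delta/2<s\le R]+|\Sigma(R)-\Sigma|$. On $\{s>\delta/2\}$ we use $|w(x+X)-w(x)|\le R^{-\beta}s^\beta\le CR^{-\beta}\delta^{\beta-1}s$. Altogether,
\[
|\LL w(x)|\le CR^{-\alpha}\delta^{\alpha-2}\left(\frac\delta R\right)^{\alpha}\Big(\EE[s^2\phi(s)]+|\Sigma-\Sigma(R)|\Big),\qquad
\phi(s)=\begin{cases}s/\delta,&s\le\delta/2,\\1,&\delta/2<s\le R,\\\delta/s,&s>R.\end{cases}
\]
In each of the three ranges $(\delta/R)^\alpha\phi(s)\le2\min(s/R,R/s)^\alpha$. Hence $(\delta/R)^\alpha\EE[s^2\phi(s)]\le2\eta(R)$, and the lemma follows.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{approx}]
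Let $U(x)=\EE_xw(Z_{\sigma_D})$. By \eqref{dirichlet} and Lemmas \ref{super} and \ref{defect}, for $C$ large the two functions
\[
C\big(\eta(R)+|\Sigma-\Sigma(R)|\big)R^{-\alpha}\Psi\pm(U-w)
\]
satisfy the assumptions of Theorem \ref{mp}. They are therefore non-negative, and $R^{-\alpha}\Psi\le C$.
\end{proof}

\section{Rigorous proof of the asymptotics of the exit time}
We now work under the assumptions of Theorem \ref{main}. With $C_0$ from Proposition \ref{test}, fix $\Lambda>4$ such that
\begin{equation}\label{Lambda}
C_0(2/\Lambda)^q\le\tfrac12\Lambda^{-p^*}.
\end{equation}
We put $R_k=\Lambda^k$, $h_k=h(R_k)$, $\eta_k=\eta(R_k)$, $\Sigma_k=\Sigma(R_k)$ and $\sigma_k=\inf\{n\ge0:|Z_n|\ge R_k\}$. We write $p_k,u_k,\tu_k,w_k$ for the objects associated with $\Sigma_k$.

Let $k_0$ be such that $R_{k_0}\ge\max(t_0,r_0)$ and $\Sigma(t)\in\NN$ for $t\ge R_{k_0}$. We will increase $k_0$ once more. The constants in Section 5.1 do not depend on it. By \eqref{lipp} and Proposition \ref{eta}, for $k\ge k_0$,
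\begin{equation}\label{hk}
h_{k+1}=\Lambda^{-p_k}h_k\,(1+O(\eta_k)),\qquad h_{k+1}\ge\Lambda^{-p^*}h_k.
\end{equation}

\subsection{Derivation of the recursion between consecutive scales}
The next lemma contains all that we use of the assumptions (i)--(iii).

\begin{lemma}\label{moments}
The numbers $\gamma_k=\PP(|X|>R_k)\,h_k^{-1}\sum_{j=0}^kR_j^2h_j$ are summable. Moreover $1/h(R)\le CR^{\max(p,2)}$ for $R\ge1$.
\begin{proof}
In case (i) choose $p'\in(p,2)$. Since $p(t)\to p$, we have $h(r)/h(R)\le C(R/r)^{p'}$ for $1\le r\le R$. This gives the second claim, and also $\gamma_k\le CR_k^2\,\PP(|X|>R_k)\le C\eta_k$.

In cases (ii) and (iii), \eqref{lipp} gives
\[
\int_1^\infty|p(t)-p|\,\frac{dt}t\le C\int_1^\infty\EE\big[|X|^2;|X|>t\big]\frac{dt}t\le C\,\EE|X|^2\log(1+|X|)<\infty.
\]
Hence $R^ph(R)$ has a finite positive limit. Then $\gamma_k\le C(k+1)R_k^2\,\PP(|X|>R_k)$ in case (ii), and $\gamma_k\le CR_k^p\,\PP(|X|>R_k)$ in case (iii). Both sequences are summable.
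\end{proof}
\end{lemma}

We put $\eps_k=\eta_k+\gamma_k$ and $\bar\eps_m=\sum_{k\ge m}\eps_k$, so that $\bar\eps_m\to0$.

For $x\in K$ let $m=m(x)$ be the smallest integer $m\ge k_0$ with $|x|\le R_m$. We define measures on $K$ by
\[
\mu_m=\delta_x,\qquad\mu_k(dy)=\PP_x(Z_{\sigma_k}\in dy,\ \sigma_k<\tau)\quad\text{for }k>m.
\]
By the strong Markov property, for $k\ge m$,
\begin{equation}\label{markov}
\int\phi\,d\mu_{k+1}=\int\EE_y\big[\phi(Z_{\sigma_{k+1}});\,\sigma_{k+1}<\tau\big]\,\mu_k(dy).
\end{equation}
We follow the amplitude, the mass and the overshoot of these measures,
\[
A_k=\int\tu_k(y/R_k)\,\mu_k(dy),\qquad M_k=\mu_k(K),\qquad J_k=\mu_k(|y|>2R_k).
\]
We normalize them by $a_k=A_k/h_k$ and $b_k=M_k/h_k$, and we put $b_k^*=\max_{m\le j\le k}b_j$.

\begin{lemma}\label{recursion}
There is a constant $C_1\ge1$, independent of $x$ and $k_0$, such that for $k\ge m$
\[
J_k\le C_1\eps_kh_kb_k^*,\qquad|a_{k+1}-a_k|\le C_1\eps_kb_k^*,\qquad b_{k+1}\le C_1a_k+\left(\tfrac12+C_1\eps_k\right)b_k^*.
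\]
\begin{proof}
\textbf{Step 1: the overshoot.}
We have $J_m=0$. For $k>m$, the event counted by $J_k$ requires a step longer than $R_k$ taken from a point of $K\cap B_{R_k}$. Summing over the time of this step,
\[
J_k\le\PP(|X|>R_k)\,\EE_x[\sigma_k\wedge\tau].
\]
We split $\sigma_k\wedge\tau$ at the times $\sigma_{m+1},\dots,\sigma_{k-1}$. Proposition \ref{clt}(i) then gives $\EE_x[\sigma_k\wedge\tau]\le C\sum_{j=m}^{k-1}R_{j+1}^2M_j$. Hence $J_k\le C\gamma_kh_kb_k^*$.

\medskip\noindent\textbf{Step 2: the amplitude.}
We apply Theorem \ref{approx} with $R=R_{k+1}$, $D=K\cap B_R$ and $\Sigma=\Sigma_k$. The exit time is $\sigma_{k+1}\wedge\tau$, and by Proposition \ref{eta} the error is $O(\eta_k)$. Since $\tu_k$ vanishes outside $K$, we obtain for all $y\in K$
\[
\EE_y\big[\tu_k(Z_{\sigma_{k+1}}/R_{k+1});\,\sigma_{k+1}<\tau\big]=\tu_k(y/R_{k+1})+O(\eta_k).
\]
For $|y|\le2R_k$ we have $\tu_k(y/R_{k+1})=\Lambda^{-p_k}\tu_k(y/R_k)$. Moreover $\sup|\tu_{k+1}-\tu_k|\le C\eta_k$ by Proposition \ref{test}(i), and $M_{k+1}\le M_k$. Therefore \eqref{markov} yields
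\[
|A_{k+1}-\Lambda^{-p_k}A_k|\le C(\eta_kM_k+J_k).
\]
We divide by $h_{k+1}$ and use \eqref{hk}, Step 1 and $a_k\le Cb_k$. This gives the second inequality.

\medskip\noindent\textbf{Step 3: the mass.}
The function $w_k$ is non-negative and equals one outside $B_1$. The same application of Theorem \ref{approx} gives
\[
\PP_y(\sigma_{k+1}<\tau)\le\EE_yw_k(Z_{\sigma_{k+1}\wedge\tau}/R_{k+1})\le w_k(y/R_{k+1})+C\eta_k.
\]
If $|y|\le2R_k$, then $|y|/R_{k+1}\le2/\Lambda<\frac12$, and Proposition \ref{test}(ii) applies. With \eqref{Lambda} and \eqref{markov} we get
\[
M_{k+1}\le C_0\Lambda^{-p_k}A_k+\left(\tfrac12\Lambda^{-p^*}+C\eta_k\right)M_k+J_k.
\]
Dividing by $h_{k+1}\ge\Lambda^{-p^*}h_k$ gives the third inequality.
\end{proof}
\end{lemma}

\subsection{Uniform boundedness and construction of $V$}
We now fix $k_0$ so large that $(C_1^2+C_1)\bar\eps_{k_0}\le\frac14$.

\begin{prop}\label{V}
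For every $x\in K$ the limit $V(x)=\lim_{k\to\infty}a_k$ exists, and for $k\ge m=m(x)$
\begin{equation}\label{bounds}
M_k\le C\,\frac{h_k}{h_m},\qquad J_k\le C\eps_k\frac{h_k}{h_m}.
\end{equation}
The function $V$ is a stationary solution of \eqref{evol} and satisfies \eqref{Vasym}.
\begin{proof}
\textbf{Step 1: boundedness and convergence.}
Lemma \ref{recursion} gives $a_k\le a_m+C_1\bar\eps_mb_k^*$, and therefore
\[
b_{k+1}\le C_1a_m+\tfrac34b_k^*.
\]
Since $a_m\le b_m=1/h_m$, induction shows $b_k^*\le4C_1/h_m$ for all $k\ge m$. This proves \eqref{bounds}. It also makes the increments of $a_k$ summable, so $V(x)$ exists and
\begin{equation}\label{Vam}
\big|h_mV(x)-u_m(x/R_m)\big|\le C\bar\eps_m.
\end{equation}

\medskip\noindent\textbf{Step 2: behavior at infinity.}
If $|x|>R_{k_0}$, then $R_m/\Lambda<|x|\le R_m$. As $|x|\to\infty$ we have $h(|x|)/h_m=(R_m/|x|)^p(1+o(1))$. By Lemma \ref{lipu}, also $u_m(x/R_m)=(|x|/R_m)^pu(\hat x)+o(1)$. Both statements are uniform in $\hat x$, so \eqref{Vam} implies \eqref{Vasym}.

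\medskip\noindent\textbf{Step 3: harmonicity.}
For $k\ge k_0$ and $x\in K$ put $V_k(x)=h_k^{-1}\EE_x[\tu_k(Z_{\sigma_k}/R_k);\,\sigma_k<\tau]$. If $k>m(x)$, then $V_k(x)=a_k\le C/h_{m(x)}$. If $k\le m(x)$, then $V_k(x)\le C/h_k\le C/h_{m(x)}$. By Lemma \ref{moments},
\[
0\le V_k(x)\le C(1+|x|)^{\max(p,2)}\quad\text{for all $k\ge k_0$ and $x\in K$.}
\]
For $|x|<R_k$ the Markov property gives $V_k(x)=\EE[V_k(x+X);\,x+X\in K]$. Since $\EE|X|^{\max(p,2)}<\infty$, we may let $k\to\infty$ by dominated convergence.
\end{proof}
\end{prop}

\subsection{Convergence of the survival probability}
From now on $x\in K$ is fixed, and the constants may depend on $x$ and $f$. We first show that the walk is unlikely to survive for a long time close to the vertex.

\begin{lemma}\label{time}
For $k>m$ and $\Theta\ge1$ we have $\PP_x(\sigma_k\wedge\tau>\Theta R_k^2)\le Ch_ke^{-c\Theta}$.
\begin{proof}
Split $\sigma_k\wedge\tau$ at the times $\sigma_{m+1},\dots,\sigma_{k-1}$. If it exceeds $\Theta R_k^2$, then for some $i\in\{1,\dots,k-m\}$ the piece which ends at $\sigma_{k-i+1}\wedge\tau$ is longer than $2^{-i}\Theta R_k^2$.

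The walk is alive at the start of this piece with probability $M_{k-i}\le C\Lambda^{p^*i}h_k$, by \eqref{bounds} and \eqref{hk}. Also $2^{-i}R_k^2/R_{k-i+1}^2\ge2^{i-2}$. By Proposition \ref{clt}(i), the probability in the statement is at most
\[
Ch_k\sum_{i\ge1}\Lambda^{p^*i}\exp(-c\,\Theta2^{i-2})\le Ch_ke^{-c\Theta/4}.\qedhere
\]
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{V} it remains to prove \eqref{limit}. Fix $s\in(0,\frac14)$. For large $n$ choose $k=k(n)$ such that $s_n=R_k/\sqrt n\in(s/\Lambda,s]$. Below, $o(1)$ refers to $n\to\infty$ with $s$ fixed, and the constants in $O(\cdot)$ do not depend on $s$. Let
\[
G=\{\sigma_k<\tau,\ \ \sigma_k\le s_nn,\ \ |Z_{\sigma_k}|\le2R_k\}.
\]
We apply \eqref{bounds}, and Lemma \ref{time} with $\Theta=1/s_n$. They show that both $\{\tau>n\}\setminus G$ and $\{\sigma_k<\tau\}\setminus G$ have probability at most $h_k\,(Ce^{-c/s}+o(1))$. Moreover $\PP_x(G)\le Ch_k$.

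On $G$ we use the Markov property at $\sigma_k$. The point $y=Z_{\sigma_k}/\sqrt n$ satisfies $|y|\le2s$, and the remaining time $t=1-\sigma_k/n$ lies in $[1-s,1]$. By Lemmas \ref{donsker} and \ref{heat},
\[
\EE_x\big[f(Z_n/\sqrt n);\,\tau>n\big]=\EE_x\big[I_f(t)\,u(y);\,G\big]+h_k\big(O(s^q+e^{-c/s})+o(1)\big).
\]
On $G$ we have $u(y)=s_n^p\,\tu_I(Z_{\sigma_k}/R_k)$, and $\tu_k\to\tu_I$ uniformly. Since $a_k\to V(x)$,
\[
\EE_x[u(y);\,G]=s_n^p\,h_k\big(V(x)+O(e^{-c/s})+o(1)\big).
\]
Finally, $h(\sqrt n)=s_n^p\,h_k\,(1+o(1))$, because $p(t)\to p$. Combining these facts,
\[
\limsup_{n\to\infty}\left|\frac{\EE_x[f(Z_n/\sqrt n);\,\tau>n]}{h(\sqrt n)}-I_f(1)V(x)\right|
\le C\Big(\sup_{1-s\le t\le1}|I_f(t)-I_f(1)|+s^{q-p}+s^{-p}e^{-c/s}\Big).
\]
The function $I_f$ is continuous and $q>p$, so the right-hand side tends to zero as $s\to0$. This is \eqref{limit}.
\end{proof}

\subsection{The local limit theorem}
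Suppose that $X$ takes values in a lattice $\mathbb L$ of covolume $v$ and is strongly aperiodic on it. Let $\varphi_t$ be the centred Gaussian density with covariance $tI$. The local central limit theorem \cite[Section 7]{Sp} states that
\begin{equation}\label{lclt}
\sup_{z\in\mathbb L}\big|n^{d/2}\PP(S_n=z)-v\varphi_1(z/\sqrt n)\big|\to0.
\end{equation}
The step $-X$ has the same function $h$. We denote by $V^*$ the function which Theorem \ref{main} associates with it.

\begin{corollary}\label{local}
Under these assumptions and those of Theorem \ref{main}, for $x,y\in K$ with $y-x\in\mathbb L$,
\[
\lim_{n\to\infty}\frac{n^{d/2}}{h(\sqrt n)^2}\,\PP_x(Z_n=y,\ \tau>n)=v\,c_0\,V(x)V^*(y).
\]
\begin{proof}
Fix $\eps\in(0,1)$ and put $t=(1-\eps)/2$, $j=\lfloor tn\rfloor$ and $l=n-2j$. Let $\PP^*$ be the law of the walk with step $-X$. Reversing the last $j$ steps gives
\[
\PP_x(Z_n=y,\tau>n)=\sum_{z,z'}\PP_x(Z_j=z,\tau>j)\,\PP_z(Z_l=z',\tau>l)\,\PP_y^*(Z_j=z',\tau>j).
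\]
We rescale space by $\sqrt n$ and divide each outer factor by $h(\sqrt n)$. By \eqref{limit}, the two resulting measures converge weakly to $V(x)\psi_t\,dz$ and $V^*(y)\psi_t\,dz$, where $\psi_t(z)=c_0t^{-p-d/2}u(z)e^{-|z|^2/(2t)}$. Note that $\int\psi_{1/2}^2=c_0$.

For the upper bound we ignore the killing in the middle factor and use \eqref{lclt}. The upper limit in the statement is then at most
\[
vV(x)V^*(y)\iint\psi_t(z)\varphi_\eps(z-z')\psi_t(z')\,dz\,dz',
\]
which tends to $vc_0V(x)V^*(y)$ as $\eps\to0$.

For the lower bound, let $0\le\chi\le1$ be continuous with compact support in $K$, at distance $\rho>0$ from $\partial K$. Let $z/\sqrt n$ and $z'/\sqrt n$ lie in this support. A path from $z$ to $z'$ which leaves $K$ does so in its first or in its second half. We apply \eqref{lclt} to the other half and obtain
\[
\PP_z(Z_l=z',\tau\le l)\le Cl^{-d/2}\,\PP\Big(\max_{i\le l}|S_i|\ge\rho\sqrt n\Big)\le n^{-d/2}\big(C\eps^{-d/2}e^{-c\rho^2/\eps}+o(1)\big),
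\]
where the last step uses Donsker's theorem. We insert $\chi(z/\sqrt n)\chi(z'/\sqrt n)$ in the sum and let first $n\to\infty$ and then $\eps\to0$. The lower limit is thus at least $vV(x)V^*(y)\int\chi^2\psi_{1/2}^2$. It remains to let $\chi$ increase to $\mathbf 1_K$.
\end{proof}
\end{corollary}

\section{Examples and sharpness of the assumptions}
\subsection{Logarithmic corrections in a planar wedge}
\begin{prop}\label{wedge}
Let $K=\{z\in\RR^2\setminus\{0\}:|\arg z|<\phi/2\}$, with $\frac\pi2<\phi<2\pi$ and $\phi\ne\pi$. For every $\gamma\in\RR$ there is a symmetric $X$ satisfying \eqref{var} such that, whenever $V(x)>0$,
\[
\PP_x(\tau>n)\sim C(x)\,n^{-\pi/(2\phi)}(\log n)^{-\gamma}\qquad\text{with }C(x)>0.
\]
\begin{proof}
Here $p=\pi/\phi<2$. Given $a_1,a_2\ge0$, choose a symmetric $X=(X^1,X^2)$ supported on the coordinate axes and satisfying \eqref{var}, with $\EE[(X^i)^2;|X|>t]=a_i/\log t$ for all large $t$. To do so, prescribe these tails for $t$ large, put the remaining variance on atoms at distance $2$, and put the remaining mass at $0$.

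For large $t$ we then have $\Sigma(t)=\operatorname{diag}(s_1,s_2)$ with $s_i=1-a_i/\log t$. The cone $\Sigma(t)^{-1/2}K$ is the wedge bounded by the rays through $(\cos\frac\phi2,\pm\sqrt{s_1/s_2}\,\sin\frac\phi2)$. Its opening is $\phi+\frac12\sin\phi\,\log(s_1/s_2)+O((\log t)^{-2})$. Hence
\[
p(t)=\frac\pi\phi+\frac\gamma{\log t}+O\big((\log t)^{-2}\big),\qquad\gamma=\frac{\pi\sin\phi}{2\phi^2}\,(a_1-a_2).
\]
It follows that $h(R)\sim CR^{-\pi/\phi}(\log R)^{-\gamma}$. Since $\sin\phi\ne0$, every real $\gamma$ is attained, and Theorem \ref{main}(i) applies.
\end{proof}
\end{prop}

\subsection{Failure of regular variation in the quadrant}
\begin{prop}\label{quadrant}
Let $K=(0,\infty)^2$, so that $p=2$. There are $x\in K$ and a symmetric $X$ satisfying \eqref{var}, with $\Sigma(t)$ a multiple of $I$ for all $t$, such that $\PP_x(\tau>n)$ is not regularly varying of any negative index.
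\begin{proof}
Since $K$ is invariant under dilations, it suffices to find such a step with covariance a multiple of $I$. Let $x=(1,1)$. Let $2\le L_1<L_2<\dots$ be even integers, to be chosen, and put $\pi_j=4^{-j}L_j^{-2}$ and $n_j=L_j^2/4$.

With probability $\frac12$ the step is uniform on the four points $(\pm1,\pm1)$. With probability $\pi_j$ it is of type $j$, that is, uniform on $(\pm L_j,\pm L_j)$. With the remaining probability, which exceeds $\frac14$, it is zero. Then $\EE|X|^2\le2$ and $\sum_{i\ge j}\pi_i\le2\pi_j$.

Let $Z^j$ be the walk in which all steps of type at least $j$ are replaced by zero, and let $\tau^j$ be its exit time. The law of $Z^j$ depends only on $L_1,\dots,L_{j-1}$. Its steps are bounded and it can move along the diagonal, so Theorem \ref{main} gives $\PP_x(\tau^j>n)\sim C_j/n$ with $C_j>0$. Put $G_j=\sum_{i<n_j}\PP_x(\tau^j>i)$. As $L_j\to\infty$ we have $\pi_jG_j\sim4^{-j-1}C_j(\log n_j)/n_j$. We can therefore choose $L_j$ inductively so large that
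\[
\PP_x(\tau^j>n_j/j)\le\pi_jG_j.
\]
Decomposing according to the first step of type at least $j$, we obtain
\[
\PP_x(\tau>n_j/j)\le\PP_x(\tau^j>n_j/j)+2\pi_jG_j\le3\pi_jG_j.
\]

We next bound $\PP_x(\tau>n_j)$ from below. Given $Z^j$, the probability that one of the first $n_j$ steps has type at least $j$ is at most $8\pi_jn_j\le\frac12$. By Doob's inequality, $\PP(\max_{i\le n_j}|S_i|\ge L_j)\le\frac12$. The walk survives $n_j$ steps if, for some $i<n_j$, the following happen:
\begin{itemize}
\item it survives $i$ steps, none of which has type at least $j$;
\item its next step is $(L_j,L_j)$;
\item it then moves by less than $L_j$ during $n_j$ steps.
\end{itemize}
These events are disjoint for different $i$, so $\PP_x(\tau>n_j)\ge\frac12\cdot\frac{\pi_j}4\cdot\frac12\,G_j$. Thus
\[
\PP_x(\tau>n_j/j)\le48\,\PP_x(\tau>n_j)\qquad\text{for all }j.
\]
Since $\PP_x(\tau>n)$ is non-increasing, this excludes regular variation of negative index.
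\end{proof}
\end{prop}

\begin{thebibliography}{99}
\bibitem{AL} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math., 40 (1987), pp. 803--847.
\bibitem{BS} R. Ba\~nuelos and R. G. Smits, \emph{Brownian motion in cones}, Probab. Theory Related Fields, 108 (1997), pp. 299--319.
\bibitem{DeB} R. D. DeBlassie, \emph{Exit times from cones in $\RR^n$ of Brownian motion}, Probab. Theory Related Fields, 74 (1987), pp. 1--29.
\bibitem{DV} E. Dematt\`e and J. J. L. Vel\'azquez, \emph{On the diffusion approximation of the stationary radiative transfer equation with absorption and emission}, arXiv:2309.11437 (2023).
\bibitem{DW15} D. Denisov and V. Wachtel, \emph{Random walks in cones}, Ann. Probab., 43 (2015), pp. 992--1044.
\bibitem{DW19} D. Denisov and V. Wachtel, \emph{Alternative constructions of a harmonic function for a random walk in a cone}, Electron. J. Probab., 24 (2019), paper no. 92.
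\bibitem{DW24} D. Denisov and V. Wachtel, \emph{Random walks in cones revisited}, Ann. Inst. Henri Poincar\'e Probab. Stat., 60 (2024), pp. 126--166.
\bibitem{FKK} N. Friedman, M. Katz and L. H. Koopmans, \emph{Convergence rates for the central limit theorem}, Proc. Nat. Acad. Sci. U.S.A., 56 (1966), pp. 1062--1065.
\bibitem{Gar} R. Garbit, \emph{A central limit theorem for two-dimensional random walks in a cone}, Bull. Soc. Math. France, 139 (2011), pp. 271--286.
\bibitem{Hey} C. C. Heyde, \emph{On the influence of moments on the rate of convergence to the normal distribution}, Z. Wahrsch. Verw. Gebiete, 8 (1967), pp. 12--18.
\bibitem{MM} V. Maz'ya and R. McOwen, \emph{Differentiability of solutions to second-order elliptic equations via dynamical systems}, J. Differential Equations, 250 (2011), pp. 1137--1168.
\bibitem{McC} T. R. McConnell, \emph{Exit times of $N$-dimensional random walks}, Z. Wahrsch. Verw. Gebiete, 67 (1984), pp. 213--233.
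\bibitem{Shi} M. Shimura, \emph{A limit theorem for two-dimensional random walk conditioned to stay in a cone}, Yokohama Math. J., 39 (1991), pp. 21--36.
\bibitem{Sp60} F. Spitzer, \emph{A Tauberian theorem and its probability interpretation}, Trans. Amer. Math. Soc., 94 (1960), pp. 150--169.
\bibitem{Sp} F. Spitzer, \emph{Principles of Random Walk}, second ed., Springer, New York, 1976.
\bibitem{Var} N. Th. Varopoulos, \emph{Potential theory in conical domains}, Math. Proc. Cambridge Philos. Soc., 125 (1999), pp. 335--384.
\end{thebibliography}
\end{document}
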